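\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\spnewtheorem{observation}{Observation}{\bfseries}{\rmfamily}
\newcommand{\pow}{\operatorname{pow}}
\newcommand{\sol}{\operatorname{sol}}

\begin{document}
\title{Covering Convex Polygons by Two Congruent Disks in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Covering Convex Polygons by Two Disks in Linear Time}
\institute{}
\maketitle

\begin{abstract}
The two-center problem for a convex polygon asks for two smallest congruent disks that together cover the polygon. We solve it in $O(n)$ deterministic time for every convex polygon with $n$ vertices. This is optimal, and the best previous bound was $O(n\log n)$. The same method solves the two-center problem for $n$ points in convex position, given in cyclic order, in $O(n)$ time.
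\end{abstract}

\section{Introduction}
In the planar \emph{$k$-center problem}, a given set is to be covered by $k$ congruent disks that are as small as possible. It is a basic model for facility location and clustering. For $n$ points, the case $k=1$ takes linear time~\cite{Megiddo}. The case $k=2$ has a long history~\cite{Sharir,Eppstein,Chan,Wang,ChoiAhn}, which ended with the $O(n\log n)$-time algorithm of Cho, Oh, Wang, and Xue~\cite{Cho}. It matches the lower bound of Eppstein~\cite{Eppstein}.

This paper concerns the case that $k=2$ and the set to be covered is a convex polygon, whose vertices are given in order along its boundary. The lower bound for unordered points does not apply to such an input.

\paragraph{Previous works.}
For a convex polygon with $n$ vertices, Shin et al.~\cite{Shin} obtained a running time of $O(n^2\log^3 n)$, and Kim and Shin~\cite{KimShin} reduced it to $O(n\log^3 n\log\log n)$. The best bound we know of is $O(n\log n)$, due to Choi, Jeong, and Ahn~\cite{CJA}. They combine a linear-time decision algorithm with parametric search, and they assume that no four vertices are cocircular. They left open whether their bound is optimal.

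If only the vertices have to be covered, we have the two-center problem for points in convex position. Wang~\cite{Wang} solved it in $O(n\log n\log\log n)$ time, and Choi and Ahn~\cite{ChoiAhn} in $O(n\log n)$ time. The algorithms of~\cite{Wang,ChoiAhn,CJA} spend $\Theta(n\log n)$ time on their data structures and on their calls to a decision algorithm, even when the cyclic order is known.

\paragraph{Our results.}
We give a deterministic $O(n)$-time algorithm for the two-center problem for a convex polygon, with no assumption of general position (Theorem~\ref{thm:main}). This determines the complexity of the problem and answers the question in~\cite{CJA}. We obtain the same bound for points in convex position given in cyclic order (Theorem~\ref{thm:points}). The constants hidden in these bounds are very large, and we do not claim that the algorithms are practical.

\paragraph{Sketch of our algorithm.}
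As in~\cite{CJA}, the task is to cut the boundary into two chains so that the larger of their smallest enclosing disks is minimized. Some optimal cut lies on a monotone curve of cuts for which the two radii are equal. This curve and its discrete analogue also underlie~\cite{Eppstein,Chan,Wang,CJA}. We use neither a decision algorithm nor parametric search. Instead, we trace the whole curve by repeated bisection, using two tools.

The first tool (Section~\ref{sec:query}) is a data structure that is built in $O(n)$ time. It solves enclosing-disk problems on a few ranges of at most $m$ consecutive vertices in $O(m^{1/4})$ time. Related structures have faster queries but superlinear preprocessing time~\cite{Daescu,Aronov,Buchin}. Our query procedure is Clarkson's recursive algorithm~\cite{Clarkson} in the setting of violator spaces~\cite{Gartner}. The random sample is replaced by a deterministic set, as in~\cite{ChazelleMatousek}. Our set comes from vertices of farthest-point Voronoi diagrams, which also guide the search in~\cite{Aronov}.

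The second tool (Section~\ref{sec:pruning}) discards, at each step of the bisection, vertices that can no longer touch a smallest enclosing disk. The first and the last contact of the disk with a sliding chain move monotonically, so they can be confined as in monotone matrix searching~\cite{SMAWK}. The contacts between them are not monotone, and a vertex may remain a candidate in logarithmically many subproblems on one level. We show that long ranges of candidates are nevertheless rare. Since a query is sublinear in the lengths of the ranges, the total cost is linear (Section~\ref{sec:opt}). Frederickson~\cite{Frederickson} and Chan and Hair~\cite{ChanHair} also reach linear time through sublinear work per block, for other problems and by other means.

\section{Preliminaries}
We work on a real RAM that solves semialgebraic problems of constant size in $O(1)$ time. Let $P$ be a convex polygon with vertices $v_0,\ldots,v_{n-1}$ in counterclockwise order. After deleting vertices with a straight angle, we may assume that every vertex is an extreme point. Let $r^*$ be the optimal radius.

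We parametrize $\partial P$ by a function $v\colon\mathbb{R}\to\partial P$ of period $n$, with $v(i)=v_{i\bmod n}$ for integers $i$, that is affine between consecutive integers. We usually write $t$ for $v(t)$, so the integers are the vertices. A \emph{range} is a set of consecutive integers. A \emph{chain} is an interval $W=[x,y]$ with $x\le y\le x+n$, and it is \emph{full} if $y=x+n$. We write $[x,y]\preceq[x',y']$ if $x\le x'$ and $y\le y'$.

Let $D(W)$ be the smallest disk containing $W$, and let $\tau(W)$ be its radius. A \emph{cut} is a pair $(x,y)$ with $x\le y\le x+n$. We put
\[
\tau_1(x,y)=\tau([x,y]),\qquad \tau_2(x,y)=\tau([y,x+n]),
\]
and call $\max\{\tau_1,\tau_2\}$ the \emph{cost} of the cut.

\begin{observation}[cf.~\cite{CJA}]\label{obs:cut}
The minimum cost of a cut is $r^*$.
\end{observation}
Indeed, the convex hulls of the two chains of a cut cover $P$. Conversely, if two congruent disks cover $P$, then each point of $P$ lies in the disk whose center is nearer. Hence either one disk covers $P$, or the bisector of the centers splits $\partial P$ into two chains, each lying in one disk.

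For a disk $D$ with center $c$ and radius $r$, let $\pow_D(q)=|q-c|^2-r^2$. The difference of two such functions is affine, and it vanishes identically only if the disks are equal. If $D$ contains a chain $W$, a \emph{contact} of $D$ is a parameter $t\in W$ with $v(t)\in\partial D$. Every contact is a vertex or an endpoint of $W$, and the contacts have the same cyclic order on $\partial D$ as on $\partial P$. The disk $D(W)$ is the unique smallest disk containing its contacts. If its radius is positive, then its arc between two cyclically consecutive contacts is at most a semicircle. Let $\lambda(W)$ and $\rho(W)$ be the first and the last contact of $D(W)$.

\begin{lemma}\label{lem:cross}
Let $t_1<t_2<t_3<t_4<t_1+n$, and let $C$ and $C'$ be disks that both contain these four points. If $t_1,t_3\in\partial C'$ and $t_2,t_4\in\partial C$, then $C=C'$.
\end{lemma}
\begin{proof}
Each of the points lies on the boundary of a disk containing the others, so they form a strictly convex quadrilateral. The function $\pow_C-\pow_{C'}$ is nonpositive at $t_1,t_3$ and nonnegative at $t_2,t_4$. The two diagonals cross in their interiors, so it vanishes at all four points, and hence identically. \qed
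\end{proof}

\begin{lemma}\label{lem:mono}
If $W\preceq W'$, then $\lambda(W)\le\lambda(W')$ and $\rho(W)\le\rho(W')$.
\end{lemma}
\begin{proof}
By reflection it suffices to prove the first inequality. Write $W=[x,y]$, $D=D(W)$, $D'=D(W')$, $a=\lambda(W)$, $z=\rho(W)$, and $u=\lambda(W')$. Suppose that $u<a$. Then $u\in W$, so $u$ lies in the interior of $D$, and $D\ne D'$. All contacts of $D$ lie in $[a,z]\subseteq W'$, so $D'$ is larger than $D$. Hence some contact $w$ of $D'$ lies outside $D$, and $u<a<z\le y<w<u+n$.

We claim that $D'$ has no contact $q\in(a,y]$. Otherwise $L=\pow_D-\pow_{D'}$ satisfies $L(u)<0$, $L(a)\ge0$, $L(q)\le0$, and $L(w)>0$. Then $L$ is negative on the segment $uq$ except possibly at $q$, and positive on the segment $aw$ except possibly at $a$. This is impossible, because the segments meet and $a\neq q$.

Thus $D'$ has consecutive contacts $u_1,w_1$ with $u\le u_1\le a$ and $y<w_1\le w$. The chain $[u_1,w_1]$ contains $a$ and $z$. It lies in the circular segment of $D'$ bounded by the arc from $u_1$ to $w_1$, and this arc is at most a semicircle. The point $u$ lies on $\partial D'$ but not in the interior of the arc, so it sees the circular segment under an angle of at most $90^\circ$. Hence $\angle auz\le90^\circ$.

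On the other hand, the arc of $\partial D$ from $z$ to $a$ is at most a semicircle. The point $u$ lies on the chain $[z,a+n]$ and in the interior of $D$. So it lies in the circular segment bounded by this arc, but not on the arc. Hence $\angle auz>90^\circ$, a contradiction. \qed
\end{proof}

We call nonempty sets $A_1,A_2,A_3$ \emph{separated} if they partition the extreme points of some convex polygon into three cyclically consecutive runs.

\begin{lemma}\label{lem:tangent}
If $A_1,A_2,A_3$ are separated, then no line meets all three of their convex hulls. Moreover, exactly one disk contains all three sets and has a point of each on its boundary. We call it their \emph{tangent disk}.
\end{lemma}
\begin{proof}
Let $Q$ be the polygon. A line that meets the hull of $A_i$ meets the path on $\partial Q$ through $A_i$. The three paths are disjoint. A line meets $\partial Q$ in at most two points or in one edge, so it meets at most two of the paths.

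Take a farthest-point Delaunay triangulation of $Q$, in which the circumdisk of each triangle contains $Q$. Exactly one edge of $Q$ joins $A_1$ to $A_2$. By Sperner's parity argument, some triangle has a vertex in each set, so a tangent disk exists. If $C\ne C'$ were two tangent disks, then $\pow_C-\pow_{C'}$ would take a nonnegative and a nonpositive value on each $A_i$. Its zero set would be a line meeting all three hulls. \qed
\end{proof}

\section{Query Algorithm}\label{sec:query}
In this section we preprocess $P$ in linear time so that enclosing-disk problems on ranges can be solved in sublinear time. No general position is needed here.

\subsection{Characterizations}
The input of a \emph{query} is a set of \emph{sites}, divided into at most three classes. It is given by $O(1)$ \emph{fixed} sites and by $p\ge1$ ranges of at most $m$ vertices, each range belonging to one class. The solution assigns to each class a disk containing it. There are two types of queries.
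\begin{itemize}
\item A \emph{convex query} has a vector of at most seven variables, which ranges over a convex set $\Omega$ of constant description. The first variable is a radius $r$. Each class has a center $c$, which is a constant or a pair of variables, and each site $q$ of the class imposes $|q-c|\le r$. The solution is the lexicographically smallest feasible vector. In all our uses it exists for every set of sites, by compactness.
\item A \emph{tangent query} has three separated classes, each with a fixed site. The solution assigns their tangent disk to all three classes.
\end{itemize}
Finding a smallest enclosing disk is a convex query. So is finding the distance from a given point to the farthest site.

For a set $G$ of sites, let $\sol(G)$ be the solution for $G$ together with the fixed sites. A solution \emph{covers} a site if the disk of its class contains it.

\begin{lemma}\label{lem:basis}
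The following hold for both types of queries and every set $H$ of sites.
\begin{enumerate}
\item If $G\subseteq H$ and $\sol(G)$ covers $H$, then $\sol(G)=\sol(H)$.
\item There is a \emph{basis} $F\subseteq H$ with $|F|\le7$ and $\sol(F)=\sol(H)$.
\item If $G\subseteq H$ and $\sol(G)$ covers a basis $F$ of $H$, then $\sol(G)=\sol(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For tangent queries, (1) and (2) follow from the uniqueness in Lemma~\ref{lem:tangent}. For convex queries, (1) is clear, and (2) is the usual consequence of Helly's theorem~\cite{Amenta}. Namely, the vectors of $\Omega$ that satisfy the fixed constraints and are lexicographically smaller than $\sol(H)$ form a convex set. It misses the intersection of the constraints of $H$, and therefore the intersection of at most seven of them.

For (3), both $\sol(G)$ and $\sol(F)=\sol(H)$ cover $G\cup F$. By (1), both are equal to $\sol(G\cup F)$. \qed
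\end{proof}

Hence $g$ explicitly listed sites can be handled in $O(g^8)$ time, by trying all subsets of size at most seven. This also yields a basis.

\subsection{Data structures and query algorithm}
Let $k=(8\cdot14^8)^5$. A \emph{block of height $t$} is a range $\{ak^t,\ldots,(a+1)k^t-1\}$ contained in $[0,n)$, where $a$ is an integer. A block $B$ of height $t\ge1$ consists of $k$ blocks of height $t-1$, its \emph{children}. For every triple of children, we store their tangent disk and one vertex of each of the three children on its boundary. Let $R(B)$ be the set of these vertices. It has at most $k^3=O(1)$ elements.

\begin{lemma}\label{lem:two}
Let $B$ be a block of height $t\geq1$, and let $D$ be a disk containing $R(B)$. In $O(t)$ time we can find at most two children of $B$ that together contain all vertices of $B$ outside $D$.
\end{lemma}
\begin{proof}
Consider three children with tangent disk $T$, and let $L=\pow_D-\pow_T$. Each of them has a vertex in $R(B)\cap\partial T$, and $L\le0$ at this vertex. If each also had a vertex with $L>0$, the line $L=0$ would contradict Lemma~\ref{lem:tangent}. So $L\le0$ on one whole child. This child lies in $T$, and hence in $D$, and we discard it. We recognize it in $O(t)$ time by maximizing $L$ over each child, which is a binary search for an extreme vertex of a convex polygon. After all triples are processed, at most two children remain. \qed
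\end{proof}

\begin{theorem}\label{thm:query}
After $O(n)$-time preprocessing of $P$, we can find the solution and a basis of any query in $O(p^8m^{1/4})$ time.
\end{theorem}
\begin{proof}
The procedure $\textsc{Solve}(t,G,\mathcal B)$ receives a list $G$ of sites and a list $\mathcal B$ of blocks of height at most $t$. It returns $\sol(H)$, where $H$ consists of $G$ and the vertices of these blocks. For $t=0$ it uses brute force.

For $t\ge1$, let $\mathcal B_t$ be the set of blocks of height $t$ in $\mathcal B$. Form $G'$ by adding to $G$ the sets $R(B)$ for $B\in\mathcal B_t$, each in the class of its block. Start with $\mathcal E=\emptyset$ and perform eight rounds. A round calls
\[
\textsc{Solve}\bigl(t-1,\;G',\;(\mathcal B\setminus\mathcal B_t)\cup\mathcal E\bigr).
\]
Then it applies Lemma~\ref{lem:two} to every $B\in\mathcal B_t$ and the disk returned for its class, and adds the resulting children to $\mathcal E$. The procedure returns the result of the eighth call.

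Fix a basis $F$ of $H$. If a call does not return $\sol(H)$, then by Lemma~\ref{lem:basis}(3) its result fails to cover a site of $F$. This site was not passed to the call. So it lies in a block of $\mathcal B_t$, and it is passed to all later calls. Hence one of the eight calls returns $\sol(H)$. By Lemma~\ref{lem:basis}(1), so do all later ones.

The ranges of a query split into $b=O(p\log(2m))$ blocks of height at most $t$, where $k^t\le m$. A recursive call replaces each block by at most $14$ blocks. So there are at most $8^e$ calls at depth $e$, and each has $O(14^eb)$ blocks and listed sites. The calls at depth $t$ dominate, and the total time is
\[
O\bigl(8^t(14^tb)^8\bigr)=O(k^{t/5}b^8)=O(p^8m^{1/4}).
\]

We process the blocks in order of increasing height. A block of height $t$ needs $O(1)$ tangent queries on its children, and these use only blocks of smaller height. The preprocessing time is $\sum_{t\ge1}(n/k^t)\cdot O(k^{t/4})=O(n)$. \qed
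\end{proof}

\section{Pruning Algorithm}\label{sec:pruning}
In this section we assume that no four vertices of $P$ are cocircular. Let
\[
W(0)\preceq W(1)\preceq\cdots\preceq W(N)
\]
be chains, none of them full, that lie in a parameter interval of length $O(n)$. Here $N=O(n)$ is a power of two. We write $\lambda_h=\lambda(W(h))$ and $\rho_h=\rho(W(h))$. Both are nondecreasing in $h$ by Lemma~\ref{lem:mono}.

Consider the complete binary tree whose root is $[0,N]$ and whose leaves are the intervals of length one. A node $I=[i,j]$ with midpoint $h$ has the children $I_1=[i,h]$ and $I_2=[h,j]$. We construct for each node a set $S_I$ of vertices that determines $D(W)$ whenever $W(i)\preceq W\preceq W(j)$. The construction proceeds from the root downward, and it does not need $W(h)$ before it splits $I$.

\subsection{Computing the reduced sets}
For $I=[i,j]$, define
\[
X_I=[\lambda_i,\lambda_j],\qquad O_I=(\lambda_j,\rho_i),\qquad Y_I=[\rho_i,\rho_j].
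\]
The \emph{core} $O_I$ is empty if $\lambda_j\ge\rho_i$. The union of the three intervals is $[\lambda_i,\rho_j]$. From a node to a child, $X$ and $Y$ shrink and the core grows.

The \emph{piece} $B_I$ is the set of integers in $O_I$ that are not in the core of the parent of $I$. For the root, it is the set of all integers in the core. Each piece is a range, and
\begin{equation}\label{eq:piece}
B_{I_1}\subseteq X_{I_2},\qquad B_{I_2}\subseteq Y_{I_1}.
\end{equation}

Let $I$ be an internal node with midpoint $h$, and suppose that $O_I$ contains an integer. Take the points $\lambda_h$, $\rho_h$ and the vertices between them, and divide them into those in $X_I$, in $O_I$, and in $Y_I$. Since $\lambda_h$ and $\rho_h$ are contacts of $D(W(h))$, all these points are extreme points of their hull. So the three classes are separated. Let $C_I$ be their tangent disk. It contains the chain $[\lambda_h,\rho_h]$ and has contacts
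\[
u_I\in[\lambda_h,\lambda_j],\qquad \kappa_I\in O_I,\qquad w_I\in[\rho_i,\rho_h].
\]
We call $\kappa_I$ the \emph{pivot} of $I$. Let $Z_I$ be the set of all integers in $O_I$ that lie on $\partial C_I$. By general position, $|Z_I|\le3$.

We define sets $K_I$ of integers in $O_I$ as follows. For the root, $K_I=B_I$. Further,
\begin{align*}
K_{I_1}&=\{q\in K_I: q>\kappa_I\}\cup Z_I\cup B_{I_1},\\
K_{I_2}&=\{q\in K_I: q<\kappa_I\}\cup Z_I\cup B_{I_2}.
\end{align*}
If $O_I$ contains no integer, we put $K_{I_1}=B_{I_1}$ and $K_{I_2}=B_{I_2}$. The \emph{reduced set} $S_I$ consists of $K_I$ and the integers in $X_I\cup Y_I$.

A disk $D$ \emph{spans} $I$ if it contains a chain $[u,w]$ with $u\in X_I$, $w\in Y_I$, and $u,w\in\partial D$. For example, $C_I$ spans $I$.

\begin{lemma}\label{lem:span}
If $D$ spans $I$, then every integer of $O_I$ that lies on $\partial D$ is in $K_I$.
\end{lemma}
\begin{proof}
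The claim is trivial at the root. Assume it for $I=[i,j]$. Let $D$ span a child of $I$ by the chain $[u,w]$, and let $q\in\partial D$ be an integer in the core of that child. If $q\notin O_I$, then $q$ is in the piece of the child. So let $q\in O_I$. Since $D$ also spans $I$, we have $q\in K_I$. It remains to show that $q\in Z_I$ if $q$ is strictly on the discarded side of $\kappa_I$.

For the child $I_2$, we have $\lambda_h\le u<\kappa_I<q<w_I\le\rho_h\le w$. So the four points $u,\kappa_I,q,w_I$ lie in both $D$ and $C_I$, and they alternate between $\partial D$ and $\partial C_I$. For the child $I_1$, we have $u\le\lambda_h\le u_I<q<\kappa_I<w\le\rho_h$, and the points $u_I,q,\kappa_I,w$ alternate likewise. In both cases Lemma~\ref{lem:cross} gives $D=C_I$, so $q\in Z_I$. \qed
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $I=[i,j]$, and let $W$ be a chain with $W(i)\preceq W\preceq W(j)$. Every contact of $D(W)$ is an endpoint of $W$ or lies in $S_I$. Hence $D(W)$ is the smallest disk containing $S_I\cap W$ and the endpoints of $W$.
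\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono}, $\lambda(W)\in X_I$ and $\rho(W)\in Y_I$. So $D(W)$ spans $I$, and all its contacts lie in $X_I\cup O_I\cup Y_I$. Now apply Lemma~\ref{lem:span}. \qed
\end{proof}

We store $K_I$ as a list of ranges, called \emph{fragments}. Each child inherits the parts of the fragments on its side of the pivot. It also receives its own piece as a fragment, and at most three singletons for $Z_I$. A fragment that is not one of these singletons thus \emph{descends} from the piece of $I$ or of an ancestor. These pieces are disjoint, and at most one fragment descends from each of them.

Let $f_I$ be the number of fragments, so that $S_I$ is a union of at most $p_I=f_I+2$ ranges. Let $\mu_I$ be the maximum of $2$, $j-i$, and the sizes of these ranges.

\begin{lemma}\label{lem:step}
Given the data of an internal node $I$ with midpoint $h$, and given $W(h)$, we can compute the data of both children in $O(p_I^8\mu_I^{1/4})$ time.
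\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduced}, one query gives $D(W(h))$. To list its contacts, we test the endpoints of $W(h)$. Then we repeatedly find and remove a vertex of $S_I\cap W(h)$ farthest from the center, as long as it lies on the circle. This takes at most four queries and gives $\lambda_h$ and $\rho_h$.

Since $C_I$ spans $I$, Lemma~\ref{lem:span} shows that all its contacts in $O_I$ are in $K_I$. So $C_I$ is also the tangent disk when the middle class is replaced by $K_I$, and one query finds it. At most four more queries give $Z_I$. The lists are updated in $O(p_I)$ time. \qed
\end{proof}

\subsection{Complexity of the reduced sets}
We bound first the number of ranges, and then their sizes.

\begin{lemma}\label{lem:number}
$\sum_I p_I^{16}=O(n)$.
\end{lemma}
\begin{proof}
A pivot splits at most one fragment in two. So the children of $I$ inherit $a_1$ and $a_2$ fragments with $a_1+a_2\le f_I+1$, and each receives at most four new ones. With $\theta=(3/2)^{1/5}$, we get
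\[
\theta^{f_{I_1}}+\theta^{f_{I_2}}\le\theta^4(\theta^{a_1+a_2}+1)\le\tfrac32\theta^{f_I}+\tfrac32 .
\]
By induction, the sum of $\theta^{f_I}$ over the nodes at depth $d$ is at most $3\cdot2^d$. The lemma follows because $p_I^{16}=O(\theta^{f_I})$. \qed
\end{proof}

Fix a power of two $s\ge2$ with $s=O(n)$. We call a range or an interval \emph{long} if it contains at least $s$ integers. There are $O(n/s)$ nodes of length at least $s$, and the remaining nodes lie on at most $\log s$ levels. On one level, the intervals $X_I$ have disjoint interiors, and so do the intervals $Y_I$. Thus $O(n/s)$ of them are long. By~\eqref{eq:piece}, the number of long pieces in the whole tree is
\[
\Lambda=O((n/s)\log s).
\]

Divide the integers into \emph{buckets} of $s$ consecutive integers. A node $A$ with a long piece \emph{marks} a bucket if the bucket contains a pivot $\kappa_J\in B_A$ of a node $J$ in the subtree rooted at $A$. Let $c(A)$ be the number of buckets that $A$ marks.

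\begin{lemma}\label{lem:marks}
The sum of $c(A)$ over all nodes $A$ with a long piece is $O(n/s+\Lambda)$.
\end{lemma}
\begin{proof}
We first divide the nodes with nonempty core into families whose cores have a common point. Call such a node \emph{topmost} if it is the root or its parent has an empty core. The topmost nodes are ordered from left to right, and both endpoints of their cores are nondecreasing in this order. Take the first topmost node that has no family yet, and let $(\alpha,\beta)$ be its core. The next family consists of all remaining topmost nodes whose cores begin before $\beta$, together with their descendants.

Let $i$ and $j$ be the smallest and the largest endpoint of a node of this family. The intersection of its cores is $(\lambda_j,\rho_i)$, a nonempty subinterval of $(\alpha,\beta)$. Fix a nonintegral point $\pi$ in it. The cores of later families begin at or after $\beta$, so the intervals $(\lambda_j,\rho_i)$ of different families are disjoint. Their intervals $[i,j]$ have disjoint interiors as well. All pieces of the family lie in
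\[
V=[\lambda_i,\lambda_j]\cup(\lambda_j,\rho_i)\cup[\rho_i,\rho_j],
\]
and the intervals $V$ of all families have total length $O(n)$. If the family has a long piece, then $V$ meets $O(|V|/s)$ buckets, where $|V|$ is its length. It therefore suffices to show that, within one family, all but nine marks of each node can be charged to distinct buckets meeting $V$.

Let $A$ be a node of the family with a long piece. A bucket marked by $A$ is \emph{regular} for $A$ if it is contained in $B_A$ and lies on one side of $\pi$. At most three marked buckets are not regular. A regular bucket is \emph{repeated} for $A$ in either of the following cases.
\begin{itemize}
\item It lies to the left of $\pi$ and contains the pivot of a node of the family whose midpoint is at most the left endpoint of $A$.
\item It lies to the right of $\pi$ and contains the pivot of a node of the family whose midpoint is at least the right endpoint of $A$.
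\end{itemize}

Suppose that a bucket is regular for two nodes $A$ and $A'$ of the family. Their pieces intersect, so neither node is an ancestor of the other. Say that $A$ precedes $A'$. If the bucket is to the left of $\pi$, the pivot by which $A$ marks it makes it repeated for $A'$. Otherwise, the pivot by which $A'$ marks it makes it repeated for $A$. So each bucket is regular and not repeated for at most one node of the family, and we charge that mark to the bucket.

It remains to show that $A$ has at most three repeated buckets on each side of $\pi$. By symmetry we treat the left side. Let $\kappa_J$ be a pivot that makes the leftmost of these buckets repeated. Then $\kappa_J\in B_A$. Consider any node $J'$ in the subtree of $A$ with $\kappa_J<\kappa_{J'}<\pi$. The midpoints $h$ of $J$ and $h'$ of $J'$ satisfy $h\le h'$. Since $\kappa_J\in B_A\subseteq O_{J'}$ and $\pi\in O_J$, we have
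\[
\lambda_h\le\lambda_{h'}\le u_{J'}<\kappa_J<\kappa_{J'}<w_J\le\rho_h\le\rho_{h'}.
\]
The four points $u_{J'},\kappa_J,\kappa_{J'},w_J$ lie in both $C_J$ and $C_{J'}$, and they alternate between the two circles. By Lemma~\ref{lem:cross}, $C_J=C_{J'}$. As $\kappa_{J'}$ lies between two points of $O_J$, it belongs to $Z_J\setminus\{\kappa_J\}$, which has at most two elements. So $A$ marks at most two further buckets between that of $\kappa_J$ and $\pi$. \qed
\end{proof}

\begin{theorem}\label{thm:size}
$\sum_I\bigl(p_I^{16}+\mu_I^{2/3}\bigr)=O(n)$.
\end{theorem}
\begin{proof}
Every long fragment descends from a long piece $B_A$. Consider the long fragments on one level that descend from $B_A$. They belong to distinct nodes, and any two of them are separated by the pivot of the lowest common ancestor of their nodes. This pivot lies in $B_A$, and the ancestor lies in the subtree of $A$. Choose such a pivot between every two consecutive fragments. Any two chosen pivots have a long fragment between them, so they lie in different buckets. Hence there are at most $c(A)+1$ such fragments.

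By Lemma~\ref{lem:marks}, each level has $O((n/s)\log s)$ long fragments. It also has $O(n/s)$ long intervals $X_I$ and $Y_I$. Apart from $O(n/s)$ nodes of length at least $s$, only $\log s$ levels exist. So $O((n/s)\log^2s)$ nodes have $\mu_I\ge s$. Since every $\mu_I$ is $O(n)$, summing over $s=2^t$ gives
\[
\sum_I\mu_I^{2/3}=\sum_{t\ge1}O\bigl(2^{2t/3}\cdot nt^2/2^t\bigr)=O(n).
\]
Lemma~\ref{lem:number} bounds the other term. \qed
\end{proof}

\section{Optimization Algorithm}\label{sec:opt}
We now apply the two tools to the chains of a monotone sequence of cuts. We assume at first that no four vertices are cocircular.

\subsection{Computing the balanced cuts}
The function $\Delta=\tau_1-\tau_2$ is continuous, nonincreasing in $x$, and nondecreasing in $y$. For a real number $h$, the cuts with $x+y=h$ form a segment, which we order by $x$. The function $\Delta$ is positive at its first end and negative at its last end. Let $\gamma(h)=(x(h),y(h))$ be the first cut on the segment with $\Delta\le0$. Then $\tau_1=\tau_2>0$ at $\gamma(h)$, so neither of its chains is full.

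\begin{lemma}\label{lem:curve}
Both $x(h)$ and $y(h)$ are nondecreasing, and $\gamma(h)$ is an optimal cut for some $h\in[0,2n]$.
\end{lemma}
\begin{proof}
Let $h<h'$. If $x(h')<x(h)$, then $(x(h'),h-x(h'))$ is a cut with $\Delta\le\Delta(\gamma(h'))\le0$, contrary to the choice of $x(h)$. If $y(h')<y(h)$, then $(h'-y(h),y(h))$ is a cut with $\Delta\le\Delta(\gamma(h))\le0$ that precedes $\gamma(h')$. This is again a contradiction.

Shift an optimal cut $(x,y)$ by a multiple of $(n,n)$ so that $h=x+y\in[0,2n]$. One of its chains contains the corresponding chain of $\gamma(h)$. Since $\tau_1=\tau_2$ at $\gamma(h)$, the cut $\gamma(h)$ is optimal too. \qed
\end{proof}

Let $N$ be the smallest power of two with $N\ge2n$. The two sequences
\[
W^1(h)=[x(h),y(h)],\qquad W^2(h)=[y(h),x(h)+n]\qquad(h=0,\ldots,N)
\]
satisfy the assumptions of Section~\ref{sec:pruning}. We maintain reduced sets $S_I^1$ and $S_I^2$ for them. From now on, $p_I$ and $\mu_I$ denote the larger of the two respective values. Theorem~\ref{thm:size} remains true for these maxima.

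For $I=[i,j]$, let $Q_I$ be the set of cuts in the box $[x(i),x(j)]\times[y(i),y(j)]$. By Lemma~\ref{lem:curve}, it contains $\gamma(h)$ for all $h\in I$. By Lemma~\ref{lem:reduced}, two queries evaluate $\tau_1$ and $\tau_2$ at any cut in $Q_I$.

\begin{lemma}\label{lem:cell}
Let $a$ and $b$ be integers, and let $E\subseteq Q_I\cap([a,a+1]\times[b,b+1])$ be a nonempty compact convex set of constant description. Then $\tau_1$ and $\tau_2$ are convex on $E$. Among the cuts of minimum cost in $E$, one with the smallest (or the largest) $x$ can be found by one convex query.
\end{lemma}
\begin{proof}
On $E$, the points $v(x)$ and $v(y)$ depend affinely on $(x,y)$. By Lemma~\ref{lem:reduced}, $\tau_1(x,y)$ is the smallest radius of a disk containing these two points and $S_I^1\cap[a+1,b]$. The same holds for $\tau_2$ with $S_I^2\cap[b+1,a+n]$. Each function is thus the minimum, over the center, of a function that is jointly convex in the center and $(x,y)$. So it is convex.

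For the query, we take these two vertex sets as classes with centers $c_1$ and $c_2$, and we use the seven variables $(r,\pm x,y,c_1,c_2)$. The set $\Omega$ requires that $(x,y)\in E$ and that both disks contain $v(x)$ and $v(y)$. \qed
\end{proof}

\begin{lemma}\label{lem:split}
For an internal node $I$ with midpoint $h$, we can compute $\gamma(h)$ with $O(\log\mu_I)$ queries on $S_I^1$ and $S_I^2$.
\end{lemma}
\begin{proof}
The cuts in $Q_I$ with $x+y=h$ form a segment that contains $\gamma(h)$ and has $O(\mu_I)$ integer points. Since $h$ is an integer, $x$ is integral on it exactly when $y$ is. A binary search on the sign of $\Delta$ at the integer points gives a subsegment $E$ that contains $\gamma(h)$ and lies in one unit square.

Along $E$, the function $\tau_1$ is nonincreasing and $\tau_2$ is nondecreasing, so $\gamma(h)$ has minimum cost $r$ in $E$. By Lemma~\ref{lem:cell}, we find the first and the last cut of cost $r$ in $E$. If $\Delta\le0$ at the first, then it is $\gamma(h)$. Otherwise $\tau_2<r$ there, while $\tau_2=r$ at $\gamma(h)$. By convexity, $\tau_2>r$ beyond $\gamma(h)$, so $\gamma(h)$ is the last one. \qed
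\end{proof}

\subsection{Computing the two centers}

\begin{theorem}\label{thm:main}
For every convex polygon with $n$ vertices, two smallest congruent disks that together cover it can be computed in $O(n)$ deterministic time.
\end{theorem}
\begin{proof}
Assume first that no four vertices are cocircular, and build the structure of Theorem~\ref{thm:query}. We compute $\gamma(0)$, $\gamma(N)$, and the contacts of their disks as in Lemmas~\ref{lem:split} and~\ref{lem:step}, using all vertices in place of reduced sets and omitting the box. This takes $O(n^{1/4}\log n)$ time and gives the data of the root.

At each internal node, we compute the cut for the midpoint by Lemma~\ref{lem:split}, and the data of the children by Lemma~\ref{lem:step}. At a leaf $I$, the two side lengths of the box sum to one. So $Q_I$ is covered by at most four unit squares, and we minimize the cost in each by Lemma~\ref{lem:cell}. By Lemma~\ref{lem:curve}, the best cut found in the leaves is optimal. We compute the smallest enclosing disks of its two chains and enlarge the smaller one. By Observation~\ref{obs:cut}, these disks solve the problem.

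The time spent at a node $I$ is
\[
O\bigl(p_I^8\mu_I^{1/4}\log\mu_I\bigr)=O\bigl(p_I^{16}+\mu_I^{1/2}\log^2\mu_I\bigr)=O\bigl(p_I^{16}+\mu_I^{2/3}\bigr).
\]
By Theorem~\ref{thm:size}, the total is $O(n)$.

For an arbitrary polygon we use a linear perturbation in the style of~\cite{Emiris}. Let $P_\varepsilon$ have the vertices $v_{i-1}+\varepsilon(i,i^2)$ for $i=1,\ldots,n$. The in-circle determinant of four of them is a polynomial in $\varepsilon$. Its coefficient of $\varepsilon^4$ is, up to sign, the Vandermonde determinant of the four values of $i$ times their sum, which is nonzero. So for all small $\varepsilon>0$, the polygon $P_\varepsilon$ is strictly convex and has no four cocircular vertices.

We run the algorithm on $P_\varepsilon$ with $\varepsilon$ left symbolic. Every real number it computes is defined by a formula of constant size in $\varepsilon$, $O(1)$ vertices, and $O(1)$ integers. It suffices to check this for the cuts $\gamma(h)$, since all other numbers are determined by $O(1)$ of these cuts and $O(1)$ vertices. If $\gamma(h)$ lies on the boundary of the box of its node $[i,j]$, then $x(h)$ differs from $x(i)$ or $x(j)$ by an integer, and we reuse that definition. Otherwise the constraints of the box are slack, and by convexity they can be dropped. Then $\gamma(h)$ is defined by $h$, two edges, and a basis of the query in Lemma~\ref{lem:split}.

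Each test is therefore a semialgebraic condition of constant size on $\varepsilon$. Its outcome is the same for all small $\varepsilon>0$, and this outcome can be determined in $O(1)$ time. In $O(n)$ time we thus obtain a unit square that contains an optimal cut of $P_\varepsilon$ for all small $\varepsilon>0$. The cost is continuous in $(\varepsilon,x,y)$, so the square also contains an optimal cut of $P$. We find it by the query of Lemma~\ref{lem:cell} on $P$, using all vertices of the two chains. Theorem~\ref{thm:query} does not require general position, so this takes $O(n)$ time. \qed
\end{proof}

The bound is optimal. Take the rectangle $[-1,1]\times[-\frac12,\frac12]$ and the two disks of radius $1/\sqrt2$ centered at $(\pm\frac12,0)$. Add $n-4$ vertices on the arc of the left disk that lies to the left of the rectangle. The two disks are the only optimal pair. Indeed, in any cover of radius at most $1/\sqrt2$, one disk contains both left corners and the other both right corners. One of them contains $(0,\frac12)$, which determines it, and then the other must contain this point too. An algorithm that does not read an added vertex therefore fails when that vertex is moved slightly outward.

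\begin{theorem}\label{thm:points}
The two-center problem for $n$ points in convex position, given in cyclic order, can be solved in $O(n)$ deterministic time.
\end{theorem}
\begin{proof}
Let $P$ be the convex hull, whose vertices are the $n\ge3$ points. By the bisector argument, some optimal partition has the form $\{x+1,\ldots,y\}$, $\{y+1,\ldots,x+n\}$ for an integer cut $(x,y)$. We represent its parts by the chains
\[
[\min\{x+1,y\},\,y]\quad\text{and}\quad[\min\{y+1,x+n\},\,x+n].
\]
An empty part is thereby replaced by a single point, which also has radius zero. These chains are never full, and they are monotone in $(x,y)$ with respect to $\preceq$. Redefine $\tau_1$, $\tau_2$, and $\Delta$ using them. Then $\Delta$ is monotone as before, and $\Delta\le0$ when $y-x\le1$.

For an integer $h$, let $\gamma(h)$ be the first integer cut with $x+y=h$ and $\Delta\le0$. The first part of the proof of Lemma~\ref{lem:curve} shows that $\gamma$ is monotone. After exchanging the parts and shifting, an optimal cut $(x,y)$ satisfies $\Delta\le0$ and $h=x+y\in[0,2n]$. Its second part contains the second part of $\gamma(h)$, and $\tau_1\le\tau_2$ at $\gamma(h)$. So $\gamma(h)$ is optimal.

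We compute $\gamma(0),\ldots,\gamma(N)$ and their costs as in Theorem~\ref{thm:main}, where now the binary search of Lemma~\ref{lem:split} alone finds each cut. We return the best one. Degenerate inputs are perturbed as before, since a partition that is optimal for all small $\varepsilon>0$ is optimal for $\varepsilon=0$. \qed
\end{proof}

\section{Conclusions}
The two-center problem for a convex polygon has complexity $\Theta(n)$, and linear time also suffices for points in convex position given in cyclic order. The large constants arise mainly from the branching factor and the brute-force step in Section~\ref{sec:query}. It would be interesting to find a linear-time algorithm with moderate constants. We also do not know whether the variant in which both centers must be vertices of the polygon~\cite{Shin,KimShin} can be solved in linear time.

\end{document}
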